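\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage[top=28mm,right=30mm,bottom=28mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\z}{\mathbf{Z}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wh}{\widehat}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{problem}{Problem}

\begin{document}
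\title[Orders of products and blocks]{Orders of products, blocks and the $p'$-core of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $p$ be a prime. We prove that a $p$-regular element $x$ lies in $O_{p'}(G)$ if and only if $p$ divides the order of $xy$ for every nontrivial $p$-element $y$. Beltr\'an, Lyons, Moret\'o, Navarro, S\'aez and Tiep obtained this criterion assuming a conjecture on almost simple groups. Our proof is unconditional, avoids the classification of finite simple groups, and only needs the elements $y$ of order $p$ or $p^2$. Using the classification, we show that elements of order $p$ suffice when $p$ is odd. The key step is a new description of the $p$-blocks of $G$: their idempotents span the kernel of an integer matrix that records orders of products of $p$-regular elements. Finally, we show that $x$ lies in the Fitting subgroup if and only if any two elements of coprime orders with product $x$ commute.
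\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group and let $p$ be a prime. An element of $G$ is \emph{$p$-regular} if its order is prime to $p$, and \emph{$p$-singular} otherwise. The orders of the elements in a coset can say a great deal about the normal structure of $G$. This is seen in the theory of Camina pairs \cite{Camina} and equal order pairs \cite{Camina2}, in the work of Guralnick and Navarro \cite{GN}, and in the recent paper of Quan and Tong-Viet \cite{QT}, who consider cosets of subgroups that need not be normal.

The basic question here is how to recognize the elements of $O_{p'}(G)$, the largest normal subgroup of order prime to $p$. Robinson and Flavell showed that they are exactly the elements $x$ such that multiplication by $x$ preserves the set of $p$-regular elements, or equivalently the set of $p$-singular elements (see \cite[Section 1]{QT}). Beltr\'an, Lyons, Moret\'o, Navarro, S\'aez and Tiep put forward a much stronger criterion, in which $x$ is multiplied only by $p$-elements. They derived it in \cite[Theorem D]{BLM} from a conjecture on almost simple groups, and it is still recorded as conditional in \cite{QT}. One difficulty is that there is no evident reason for the elements satisfying their condition to form a subgroup. Their criterion is the equivalence of (a) and (b) in our first theorem.

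\begin{theorem}\label{thm1}
Let $G$ be a finite group, let $p$ be a prime and let $x\in G$ be $p$-regular. Then the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $x\in O_{p'}(G)$.
\item $xy$ is $p$-singular for every nontrivial $p$-element $y\in G$.
\item $xy$ is $p$-singular for every $y\in G$ of order $p$ or $p^2$.
\end{enumerate}
\end{theorem}

In terms of cosets, (b) says that $x$ is the only $p$-regular element of $xP$ for every Sylow $p$-subgroup $P$ of $G$. The proof of Theorem \ref{thm1} makes no use of the classification of finite simple groups. The statement about almost simple groups is now a consequence: if $G$ is almost simple with socle $S$, $p$ divides $|S|$, and $1\neq x\in G$ is $p$-regular, then Theorem \ref{thm1} applied to $S\la x\ra$ gives a nontrivial $p$-element $y\in S$ with $xy$ $p$-regular.

For $p=2$ the elements of order $4$ are needed in (c), as one sees by taking $x$ of order $3$ in $\SL_2(3)$. For odd primes we can go down to prime order. This step uses the list of Schur multipliers of the finite simple groups.

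\begin{theorem}\label{thm2}
Let $G$ be a finite group, let $p$ be an odd prime and let $x\in G$ be $p$-regular. If $xy$ is $p$-singular for every $y\in G$ of order $p$, then $x\in O_{p'}(G)$.
\end{theorem}

These results give a theorem of Baer--Suzuki type for every set of primes.

\begin{corol}\label{cor3}
Let $G$ be a finite group, let $\pi$ be a set of primes and let $x\in G$ be a $\pi$-element. Then $x\in O_\pi(G)$ if and only if $xy$ is $p$-singular for every prime $p\notin\pi$ and every $y\in G$ of order $p$ (of order $2$ or $4$ if $p=2$).
\end{corol}

The case where $\pi$ consists of a single prime and $y$ runs over all nontrivial $p$-elements is another conditional result of \cite{BLM}. Its proof was completed by Guralnick, Tong-Viet and Tracey \cite[Theorem 8]{GTT} with the help of the classification. That case follows from Theorem \ref{thm1} alone, so it too is now independent of the classification.

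Behind Theorem \ref{thm1} lies a general fact about blocks. For $X\subseteq G$, write $\wh X$ for the sum of the elements of $X$ in the group algebra. For a $p$-block $B$ of $G$, let $e_B\in\CC G$ be the sum of the primitive central idempotents of the characters in $\Irr(B)$.

\begin{theorem}\label{thm4}
Let $G$ be a finite group, let $p$ be a prime and let $n\geq2$. Let $K_1,\dots,K_l$ be the conjugacy classes of $p$-regular elements of $G$, and define $M=(m_{ij})$ by
\[m_{ij}=\big|\{(g,h)\in K_i\times K_j: o(gh)\in\{p,p^2,\dots,p^n\}\}\big|.\]
Then $(c_1,\dots,c_l)\in\CC^l$ lies in the kernel of $M$ if and only if $\sum_jc_j\wh{K_j}$ is a linear combination of the block idempotents $e_B$. In particular, $G$ has exactly $l-\operatorname{rank}M$ $p$-blocks.
\end{theorem}

For example, if $G=A_5$ and $p=2$, then the classes of elements of orders $1,3,5,5$ give
\[M=60\begin{pmatrix}0&0&0&0\\0&2&1&1\\0&1&0&1\\0&1&1&0\end{pmatrix}.\]
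This matrix has rank $2$, and $A_5$ has two $2$-blocks.

The closest earlier results that we know count blocks by ranks of matrices \emph{modulo $p$}. They are due to Robinson \cite{Robinson} and K\"ulshammer (see the survey \cite{Kul}), and K\"ulshammer \cite{Kul2} also expressed the principal block idempotent modulo $p$ through products of $p$-elements and $p$-regular elements. Our Lemmas \ref{lem:power} and \ref{lem:defect0} are known facts from this circle of ideas. What we add is the observation that conditions such as (b) are exact linear equations in characteristic zero. A solution may therefore be corrected by block idempotents and rescaled before it is reduced modulo $p$.

We next turn to elements of arbitrary order. Every $x\in G$ can be written as $us$ with $u$ a $p$-element and $s$ $p$-regular, and there is just one such expression in which $u$ and $s$ commute. We determine when there are no others.

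\begin{theorem}\label{thm5}
Let $G$ be a finite group, let $p$ be a prime and let $x\in G$. Then $x$ has a unique factorization $x=us$ with $u$ a $p$-element and $s$ $p$-regular if and only if $x\in O_p(G)\times O_{p'}(G)$.
\end{theorem}

When $x$ is a $p$-element this is a reformulation of \cite[Theorem 7]{GTT}, which depends on the classification and which we use in the proof. The remaining part of our argument is classification-free, and it is enough for the following description of the Fitting subgroup $F(G)$. It can be viewed as a counterpart, for single elements, of the nilpotency criterion of Baumslag and Wiegold \cite{BW}.

\begin{theorem}\label{thm6}
Let $G$ be a finite group and let $x\in G$. Then $x\in F(G)$ if and only if $gh=hg$ whenever $g,h\in G$ have coprime orders and $gh=x$.
\end{theorem}

Our method treats one prime at a time, and it leaves the following question open.

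\begin{problem}
Let $\pi$ be a set of primes. If $x\in G$ is the product of a $\pi$-element and a $\pi'$-element in only one way, must $x$ lie in $O_\pi(G)\times O_{\pi'}(G)$?
\end{problem}

\medskip
\noindent
\textbf{Notation.} Our reference for block theory is \cite{Navarro}. We fix a finite extension $\KK$ of $\mathbb{Q}_p$ together with an embedding of the $|G|$-th cyclotomic field into $\KK$, and we regard the characters of all sections of $G$ as $\KK$-valued. Let $\OO$ be the valuation ring of $\KK$, let $k$ be its residue field, and let $\nu$ be the valuation with $\nu(p)=1$. The image of $a\in\OO G$ in $kG$ is $a^*$. The principal block is $B_0(G)$, and its idempotent is $e_0=e_0(G)$. For $\chi\in\Irr(G)$, the central character is $\omega_\chi$ and the primitive central idempotent is $e_\chi$. For an element $a$ of a group algebra, $a(g)$ is the coefficient of $g$, and $\supp(a)=\{g:a(g)\neq0\}$. We write $G_p$ and $G_{p'}$ for the sets of $p$-elements and $p$-regular elements, and we put
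\[a^0=\sum_{s\in G_{p'}}a(s)s.\]
The $p$-part and the $p'$-part of $g\in G$ are $g_p$ and $g_{p'}$.

\section{Preliminaries}\label{s:prelim}

We first list the facts from block theory that will be needed. For a $p$-subgroup $D$ of $G$ and $a\in\z(kG)$, let $\Br_D(a)=\sum_{g\in C_G(D)}a(g)g$.

\begin{lem}\label{lem:blocks}
Let $G$ be a finite group.
\begin{enumerate}[\rm(a)]
\item If $a\in\z(\KK G)$ and $B$ is a block of $G$, then $(ae_B)^0=a^0e_B$.
\item If $x\in G$ and $\wh{x^G}e_0$ is a scalar multiple of $e_0$, then $x\in O_{p'}(G)$.
\item If $y\in G_p$ and $s\in O_{p'}(C_G(y))$, then $\chi(ys)=\chi(y)$ for all $\chi\in\Irr(B_0(G))$.
\item For every $p$-subgroup $D$, the map $\Br_D:\z(kG)\to\z(kC_G(D))$ is an algebra homomorphism which sends $e_0(G)^*$ to $e_0(C_G(D))^*$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficient of $h$ in $\wh{g^G}e_B$ is $|C_G(g)|^{-1}\sum_{\chi\in\Irr(B)}\chi(g)\chi(h^{-1})$. By block orthogonality \cite[Corollary 5.11]{Navarro}, it vanishes if exactly one of $g,h$ is $p$-regular. This gives (a).

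In (b), applying the trivial character shows that the scalar is $|x^G|$. Hence $\chi(x)=\chi(1)$ for all $\chi\in\Irr(B_0(G))$, and the kernels of these characters intersect in $O_{p'}(G)$ by \cite[Theorem 6.10]{Navarro}. Part (c) is \cite[Theorem 7.7]{Navarro}. Part (d) combines the basic property of the Brauer homomorphism with Brauer's third main theorem \cite[Chapters 4 and 6]{Navarro}.
\end{proof}

For $n\geq1$ and $R\in\{\KK,k\}$, define
\[U_n=U_n(G)=\{y\in G:y^{p^n}=1\},\qquad W_n(RG)=\{a\in\z(RG):(a\wh{U_n})^0=a\}.\]
Then $W_n(RG)$ is a subspace of $\z(RG)$. It contains $1$, and its members are supported on $G_{p'}$. By Lemma \ref{lem:blocks}(a), $W_n(\KK G)$ is closed under multiplication by each $e_B$, so it contains all block idempotents. The next lemma shows how to prove that it contains nothing more than their span.

\begin{lem}\label{lem:lift}
Let $G$ be a finite group, let $n\geq1$ and let $e$ be $1$ or $e_0$. Suppose that $W_n(kG)\cap e^*kG$ has no nonzero nilpotent element. Then $W_n(\KK G)\cap e\KK G$ is spanned by the block idempotents lying in $e\KK G$.
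\end{lem}

\begin{proof}
Let $a\in W_n(\KK G)\cap e\KK G$. Choose a character $\chi_B\in\Irr(B)$ for each block $B$, and put
\[b=a-\sum_B\omega_{\chi_B}(a)e_B.\]
Then $b\in W_n(\KK G)\cap e\KK G$, and $\omega_{\chi_B}(b)=0$ for every $B$. Suppose that $b\neq0$. After dividing $b$ by a coefficient of least valuation, we may assume that $b\in\OO G$ and $b^*\neq0$. Clearly $b^*\in W_n(kG)\cap e^*kG$. The radical of $\z(kG)$ is the intersection of the kernels of the reductions of the $\omega_{\chi_B}$ (see \cite[Chapter 3]{Navarro}). Hence $b^*$ is nilpotent, a contradiction. Thus $b=0$.
\end{proof}

The following two lemmas are known (see \cite{Kul}), and we include their short proofs.

\begin{lem}\label{lem:power}
Let $G$ be a finite group, let $n\geq1$ and let $a\in\z(kG)$ be supported on $G_{p'}$. Then $a\in W_n(kG)$ if and only if
\[a^{p^n}(s^{p^n})=a(s)^{p^n}\quad\text{for all }s\in G_{p'}.\]
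In particular, if $a\in W_n(kG)$ and $a^{p^n}=0$, then $a=0$.
\end{lem}

\begin{proof}
Put $q=p^n$. For $c\in kG$ we have $c^q\equiv\sum_gc(g)^qg^q$ modulo the span of the elements $gh-hg$ with $g,h\in G$. The coefficient of $1$ vanishes on this span, so $c^q(1)=\big(\sum_{y\in U_n}c(y)\big)^q$. Take $c=as^{-1}$. Since $a$ is central, $c^q=a^qs^{-q}$, and we obtain
\[a^q(s^q)=\Big(\sum_{y\in U_n}a(ys)\Big)^q=\big((a\wh{U_n})(s)\big)^q.\]
Both assertions follow.
\end{proof}

\begin{lem}\label{lem:defect0}
Let $G$ be a finite group and let $a\in\z(kG)$ be nilpotent. If $x\in G$ and $p$ does not divide $|C_G(x)|$, then $a\wh{x^G}=0$.
\end{lem}

\begin{proof}
Let $h\in G$. As $a$ is central and nilpotent, the linear map $v\mapsto h^{-1}avx$ on $kG$ is nilpotent. Computing its trace in the basis $G$, we get
\[0=\sum_{g\in G}(agxg^{-1})(h)=|C_G(x)|\cdot(a\wh{x^G})(h).\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm4}}\label{s:main}

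In view of Lemma \ref{lem:lift}, we have to rule out nonzero nilpotent elements in $W_n(kG)$. For large $n$ this is immediate from Lemma \ref{lem:power}, and that is all one needs for the equivalence of (a) and (b) in Theorem \ref{thm1}. To reach $n=2$, we pass to a centralizer in which the index of nilpotency can be bounded.

For a central $p$-subgroup $Z$ of $G$, put
\[\RR(G,Z)=\{x\in G_{p'}:\text{every $p$-element of $C_G(x)$ lies in $Z$}\}.\]
A coset of $Z$ contains at most one $p$-regular element. It follows that for $x\in\RR(G,Z)$ the group $C_{G/Z}(xZ)=C_G(x)/Z$ has order prime to $p$.

\begin{lem}\label{lem:local}
Let $G$ be a finite group, let $n\geq1$ and let $0\neq a\in W_n(kG)$ be nilpotent. Then there is a $p$-subgroup $D$ of $G$ such that $\Br_D(a)$ is a nonzero nilpotent element of $W_n(kC_G(D))$ supported on $\RR(C_G(D),\z(D))$.
\end{lem}

\begin{proof}
Choose $D$ of largest order with $\Br_D(a)\neq0$, and put $C=C_G(D)$ and $b=\Br_D(a)$. The homomorphism $\Br_D$ sends $\wh{U_n(G)}$ to $\wh{U_n(C)}$ and commutes with the map $c\mapsto c^0$. So $b$ is nilpotent and lies in $W_n(kC)$. Let $x\in\supp(b)$ and let $u$ be a $p$-element of $C_C(x)$. Then the $p$-group $D\la u\ra$ centralizes $x$, so $\Br_{D\la u\ra}(a)\neq0$. By the choice of $D$, we have $u\in D\cap C=\z(D)$.
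\end{proof}

\begin{lem}\label{lem:2p}
Let $G$ be a finite group and let $Z$ be a central $p$-subgroup of $G$. If $b\in\z(kG)$ is nilpotent and supported on $\RR(G,Z)$, then $b^{2p}=0$.
\end{lem}

\begin{proof}
If $u$ is a $p$-element outside $Z$, then $\Br_{\la u\ra}(b)=0$, and hence $\Br_{\la u\ra}(b^2)=0$. Every element commutes with its $p$-part, so $g_p\in Z$ for all $g\in\supp(b^2)$. We can therefore write
\[b^2=\sum_Kf_K\wh K\qquad\text{with }f_K\in kZ,\]
where $K$ runs over the $p$-regular classes of $G$. Here $f_K(z)=b^2(zs)$ for $z\in Z$ and $s\in K$.

The image of $b$ in $k[G/Z]$ is nilpotent, and it is supported on elements whose centralizers have order prime to $p$. By Lemma \ref{lem:defect0}, its square is zero. Thus
\begin{equation}\label{eq:aug}
\sum_{z\in Z}f_K(z)=0\quad\text{for every }K.
\end{equation}

Next, let $x_1,x_2,s\in G_{p'}$ and $z\in Z$. In $\mathbb{Z}G$, the coefficient of $zs$ in $\wh{x_1^G}\,\wh{x_2^G}$ is
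\[\frac{|x_1^G||x_2^G|}{|G|}\sum_{\chi\in\Irr(G)}\frac{\chi(x_1)\chi(x_2)\chi((zs)^{-1})}{\chi(1)}.\]
Let $j$ be prime to $p$. Apply the automorphism of the $|G|$-th cyclotomic field that fixes the roots of unity of order prime to $p$ and raises those of $p$-power order to the $j$-th power. This shows that $zs$ and $z^js$ have the same coefficient. Consequently $f_K(z)$ depends only on $\la z\ra$, and so
\[f_K=\sum_C\gamma_C\wh C\qquad(\gamma_C\in k),\]
where $C$ runs over the cyclic subgroups of $Z$. By \eqref{eq:aug}, the trivial subgroup has coefficient $0$. For $C\neq1$ we have $\wh C^2=|C|\wh C=0$. Since $\z(kG)$ is commutative of characteristic $p$, it follows that $f_K^p=0$ and $b^{2p}=\sum_Kf_K^p\wh K^p=0$.
\end{proof}

\begin{prop}\label{prop:span}
Let $G$ be a finite group and let $n\geq2$. Then the block idempotents form a basis of $W_n(\KK G)$.
\end{prop}

\begin{proof}
Suppose that $W_n(kG)$ has a nonzero nilpotent element. By Lemmas \ref{lem:local} and \ref{lem:2p}, there are a subgroup $C$ of $G$ and $0\neq b\in W_n(kC)$ with $b^{2p}=0$. As $2p\leq p^n$, this contradicts Lemma \ref{lem:power}. Now apply Lemma \ref{lem:lift} with $e=1$.
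\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
If $x\in O_{p'}(G)$, then $xy$ and $y$ have the same image in $G/O_{p'}(G)$. So (a) implies (b), and clearly (b) implies (c).

Assume (c). The condition also holds for every conjugate of $x$, so $\wh{x^G}(\wh{U_2}-1)$ is supported on $p$-singular elements. This means that $\wh{x^G}\in W_2(\KK G)$. By Proposition \ref{prop:span}, $\wh{x^G}e_0$ is a scalar multiple of $e_0$, and Lemma \ref{lem:blocks}(b) gives (a).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm4}}]
Let $a=\sum_jc_j\wh{K_j}$ with $c_j\in\KK$. For $g\in K_i$, the coefficient of $g^{-1}$ in $a(\wh{U_n}-1)$ is
\[\sum_{1\neq y\in U_n}a(g^{-1}y)=\frac1{|K_i|}\sum_jm_{ij}c_j.\]
Hence $a\in W_n(\KK G)$ if and only if $(c_j)$ lies in the kernel of $M$. By Proposition \ref{prop:span}, the coefficient vectors of the $e_B$ form a basis of this kernel over $\KK$. The entries of $M$ are integers, and those of the vectors lie in the $|G|$-th cyclotomic field. So the same vectors form a basis of the kernel over $\CC$.
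\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s:odd}

To treat $n=1$, we need to lower the exponent $2p$ in Lemma \ref{lem:2p} to $p$, at least in the principal block. In the critical case we will lower it to $3$. We begin with the only lemma in this section that uses the classification directly.

\begin{lem}\label{lem:quasi}
Let $p$ be an odd prime and let $L$ be a finite quasisimple group. Suppose that $Z=\z(L)$ is a $p$-group and that $p$ divides $|L:Z|$. Let $\theta\in\Irr(B_0(L))$ and put $\delta=\nu(|L:Z|/\theta(1))$. Then $2\delta>\nu(|Z|)$.
\end{lem}

\begin{proof}
We first show that $\delta\geq1$. Since $\theta(1)$ divides $|L:Z|$, we have $\delta\geq0$. Suppose that $\delta=0$. For this step we may factor out $Z\cap\ker\theta$, because $\theta$ remains in the principal block by \cite[Theorem 9.10]{Navarro}. Then an element $x$ with $\theta(x)\neq0$ is not conjugate to $xz$ for any $1\neq z\in Z$, so the classes of $x$ and $xZ$ have the same size. The relation $[\theta,\theta]=1$ now reads
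\[\frac{|L:Z|}{\theta(1)}=\sum_x\omega_\theta(\wh{x^L})\,\theta(x^{-1}),\]
where $xZ$ runs over representatives of the classes of $L/Z$ with $\theta(x)\neq0$. The left side is a unit of $\OO$, so for some $x$ both factors on the right are units. As $\theta$ lies in the principal block, $p$ does not divide $|x^L|$. Since $|x^L|\theta(x^{-1})/\theta(1)\in\OO$, it follows that $p$ does not divide $\theta(1)$. This is impossible, as $\delta=0$ and $p$ divides $|L:Z|$.

We may now assume that $|Z|\geq p^2$. Put $S=L/Z$. From the list of Schur multipliers \cite{Atlas}, \cite[Section 6.1]{GLS}, one of the following holds:
\begin{enumerate}[(i)]
\item $p=3$, $S\cong\mathrm{PSU}_4(3)$ and $Z\cong C_3\times C_3$;
\item $S\cong\mathrm{PSL}^\epsilon_n(q)$, $p^2$ divides $\gcd(n,q-\epsilon)$, and $L$ is a quotient of $\SL_n^\epsilon(q)$.
\end{enumerate}
As usual, $\epsilon=1$ for linear groups and $\epsilon=-1$ for unitary groups.

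In case (i), $\nu(|S|)=6$, and $\theta$ is a character of $S$, $3_1.S$ or $3_2.S$. By \cite{Atlas}, the only character degree of these groups that is divisible by $3^4$ is $3^6$. Since $\delta\neq0$, we get $\delta\geq3$, which suffices.

In case (ii), put $a=\nu(q-\epsilon)$ and $m=\min(a,\nu(n))$. Then $m\geq\nu(|Z|)\geq2$, so it is enough to prove that $\delta\geq m$. View $\theta$ as a character in the principal block of $\SL_n^\epsilon(q)$, and choose $\chi$ lying over $\theta$ in the principal block of $\Gamma=\GL_n^\epsilon(q)$. By \cite{FS} or \cite{BM}, $\chi$ belongs to the Lusztig series $\mathcal{E}(\Gamma,t)$ of a $p$-element $t\in\Gamma$. Since $\epsilon q\equiv1\pmod p$, the orbits of $\lambda\mapsto\lambda^{\epsilon q}$ on the eigenvalues of $t$ have $p$-power lengths $d_i$, and
\[C_\Gamma(t)\cong\prod_i\GL_{n_i}^\epsilon(q^{d_i}),\qquad\sum_in_id_i=n.\]
By the Jordan decomposition of characters and the hook formula for unipotent degrees (see \cite[Section 1]{FS}), there are partitions $\mu_i$ of $n_i$ such that $|\Gamma|/\chi(1)$ is, up to sign and a power of $q$, the product of the numbers $(\epsilon q)^{d_ih}-1$. Here $i$ runs over all indices and $h$ runs over the $n_i$ hook lengths of $\mu_i$. Each such number has valuation at least $a+\nu(d_i)$. As $\nu(|\Gamma|/|S|)=a+m$, we obtain
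\begin{equation}\label{eq:delta}
\delta\geq\sum_in_i\big(a+\nu(d_i)\big)-a-m+\nu\big(\chi(1)/\theta(1)\big).
\end{equation}
The last term is nonnegative.

If $\sum_in_i\geq3$, then \eqref{eq:delta} gives $\delta\geq2a-m\geq m$. If $\sum_in_i=2$, then $n$ is a sum of two powers of $p$. As $p$ is odd and $p^m$ divides $n$, both are divisible by $p^m$, and \eqref{eq:delta} gives $\delta\geq a+m$.

Finally, suppose that $\sum_in_i=1$. Then $n$ is a power of $p$ and $C_\Gamma(t)$ is a torus, so $\mathcal{E}(\Gamma,t)=\{\chi\}$. An eigenvalue $\lambda$ of $t$ has order $p^an$, and the eigenvalues of $t$ are the elements $\lambda\zeta$ with $\zeta^n=1$. Hence $t$ is conjugate to $ct$, where $c\in\z(\Gamma)$ has order $p^m$. Multiplication by the linear character of $\Gamma/\SL_n^\epsilon(q)$ of order $p^m$ corresponding to $c$ maps $\mathcal{E}(\Gamma,t)$ onto $\mathcal{E}(\Gamma,ct)$ (see \cite[Section 2.5]{GM}), so it fixes $\chi$. By Clifford theory, $p^m$ divides $\chi(1)/\theta(1)$. Now \eqref{eq:delta} gives $\delta\geq\nu(n)\geq m$.
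\end{proof}

\begin{lem}\label{lem:triple}
Let $G$ be a finite group, let $E\unlhd G$, let $\theta\in\Irr(E)$ and put $d=\nu(|E|/\theta(1))$. Suppose that $x_1,x_2,x_3\in G$ satisfy $\nu(|C_E(x_i)|)=z$ for $i=1,2,3$, and let $a_i=\wh{x_i^E}\in\KK G$. Then every coefficient of $a_1a_2a_3e_\theta$ has valuation at least $2d-3z$.
\end{lem}

\begin{proof}
Each $a_i$ commutes with $\KK E$. If some $x_i$ does not fix $\theta$, then $a_ie_\theta=e_\theta a_ie_\theta=0$, and there is nothing to prove. So assume that all $x_i$ fix $\theta$.

Let $\rho$ be a representation of $E$ over $\KK$ affording $\theta$. Since $E\la x_i\ra/E$ is cyclic, $\rho$ extends to a representation $\rho_i$ of $E\la x_i\ra$. Put $M_i=\rho_i(x_i)$. By Schur's lemma, $\rho_i(a_i)$ is the scalar
\[\omega_i=\frac{|x_i^E|\operatorname{tr}(M_i)}{\theta(1)},\qquad\text{and }\nu(\omega_i)\geq d-z.\]
Write $a_i=x_ic_i$ with $c_i\in\KK E$. Then $\rho(c_i)=\omega_iM_i^{-1}$. As the $a_i$ commute with $\KK E$, we have $a_1a_2a_3=x_1x_2x_3\,c_3c_2c_1$. For $g\in E$, the coefficient of $g$ in $c_3c_2c_1e_\theta$ is
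\begin{equation}\label{eq:coef}
\frac{\theta(1)}{|E|}\,\omega_1\omega_2\omega_3\,\operatorname{tr}\big(\rho(g)^{-1}M_3^{-1}M_2^{-1}M_1^{-1}\big).
\end{equation}

The group $X=\la\rho(E),M_1,M_2,M_3\ra$ normalizes the finite absolutely irreducible group $\rho(E)$, so the scalar matrices in $X$ form a subgroup of finite index. The generators of $X$ have finite order, so $\det(X)$ is finite and $X$ contains only finitely many scalars. Thus $X$ is finite, and the trace in \eqref{eq:coef} is an algebraic integer. Therefore \eqref{eq:coef} has valuation at least $-d+3(d-z)$.
\end{proof}

\begin{prop}\label{prop:odd}
Let $G$ be a finite group and let $p$ be an odd prime. Then $W_1(kG)\cap e_0^*kG$ has no nonzero nilpotent element.
\end{prop}

\begin{proof}
Take a counterexample $G$ of least order, and let $0\neq a\in W_1(kG)\cap e_0^*kG$ be nilpotent. By Lemmas \ref{lem:local} and \ref{lem:blocks}(d) and the minimality of $G$, there is a central $p$-subgroup $Z$ of $G$ such that $\supp(a)\subseteq\RR(G,Z)$.

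\smallskip
\textbf{Claim 1.} $O_{p'}(G)=1$.
\smallskip

Put $N=O_{p'}(G)$. Then $\Irr(B_0(G))=\Irr(B_0(G/N))$ by \cite[Theorem 9.9]{Navarro}. So $ge_0=e_0$ for all $g\in N$, and $e_0$ maps onto $e_0(G/N)$. In particular, the coefficients of $a$ and of $a^p$ are constant on the cosets of $N$. Let $b$ be the image of $a$ in $k[G/N]$, so that $b(gN)=|N|a(g)$. Then $b$ is nonzero, nilpotent, supported on $p$-regular elements, and lies in the principal block algebra. For $s\in G_{p'}$, Lemma \ref{lem:power} gives
\[b^p(s^pN)=|N|\,a^p(s^p)=|N|\,a(s)^p=b(sN)^p,\]
since $|N|^p=|N|$ in $k$. By the same lemma, $b\in W_1(k[G/N])$. The minimality of $G$ forces $N=1$.

\smallskip
\textbf{Claim 2.} $O_p(G)=Z$.
\smallskip

Suppose not, and let $N/Z$ be a minimal normal subgroup of $G/Z$ inside $O_p(G)/Z$. Then $N/Z$ is elementary abelian, so $N'$ is central of exponent dividing $p$. As $p$ is odd, $v\mapsto v^p$ is a homomorphism from $N$ to $Z$. Let $A\unlhd G$ be its kernel and put $Y=A\cap Z$. Take $x\in\supp(a)$ and $v\in N\setminus Z$. Then $[v,x]^p=v^{-p}(v^p)^x=1$, while $[v,x]\notin Z$ because $C_{G/Z}(xZ)$ is a $p'$-group. Hence $A/Y$ is a nontrivial abelian $p$-group.

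Fix $s\in G_{p'}$ and a conjugacy class $K\subseteq\RR(G,Z)$, and let
\[T=\{y\in U_1:sy\in K\}.\]
We show that $p$ divides $|T\cap y_0A|$ for each $y_0\in T$. Put $x_0=sy_0\in K$. The set $x_0^A$ is contained in $x_0A$ and has $|A:Y|$ elements. Distinct elements of $K$ lie in distinct cosets of $Y$, so each coset of $Y$ in $x_0A$ contains exactly one element of $K$. Also $U_1$ is a union of cosets of $Y$. It follows that
\[|T\cap y_0A|=|U_1\cap y_0A|/|Y|.\]
Let $C/Y=C_{A/Y}(y_0)$, which is nontrivial because $y_0$ is a $p$-element. If $y\in U_1\cap y_0A$ and $c\in C$, then $[c,y]\in Y$, and hence
\[(yc)^p=y^pc^p[c,y]^{p(p-1)/2}=1.\]
So $U_1\cap y_0A$ is a union of cosets of $C$, and $|C:Y|$ divides $|T\cap y_0A|$.

Therefore $p$ divides $|T|$. Since this holds for every class $K$ in $\supp(a)$, we get
\[a(s)=(a\wh{U_1})(s)=\sum_{y\in U_1}a(sy)=0\]
for all $s\in G_{p'}$. This contradicts $a\neq0$.

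\smallskip
\textbf{Claim 3.} The final contradiction.
\smallskip

By Claims 1 and 2, $F(G)=Z$. If $G$ has no components, then its generalized Fitting subgroup is $Z$, and so $G=Z$. In that case $a$ is a nilpotent scalar, which is absurd. Hence $G$ has a component $L$. We have $\z(L)\leq F(G)=Z$. Moreover, $p$ divides $|L:\z(L)|$, since otherwise the perfect group $L$ would be a subnormal $p'$-subgroup of $G$.

Let $L=L_1,\dots,L_r$ be the conjugates of $L$ in $G$, and put $E=L_1\cdots L_r\unlhd G$. The subgroup $Y=\z(L)$ is central in $G$, so it is the center of every $L_i$. Hence $Y=\z(E)=E\cap Z$ and $E/Y\cong\prod_iL_i/Y$. Put $z=\nu(|Y|)$. Then $\nu(|C_E(x)|)=z$ for all $x\in\RR(G,Z)$.

Let $\theta\in\Irr(B_0(E))$. As $E$ is a central product, $\theta(1)=\prod_i\theta_i(1)$, where $\theta_i\in\Irr(L_i)$ lies under $\theta$. The principal block covers only the principal block of a normal subgroup, so $\theta_i\in\Irr(B_0(L_i))$. By Lemma \ref{lem:quasi},
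\[d:=\nu\big(|E|/\theta(1)\big)=z+\sum_i\nu\big(|L_i:Y|/\theta_i(1)\big)>3z/2.\]
We apply Lemma \ref{lem:triple} and sum over $\theta\in\Irr(B_0(E))$. This shows that, for all $x_1,x_2,x_3\in\RR(G,Z)$, every coefficient of $\wh{x_1^E}\,\wh{x_2^E}\,\wh{x_3^E}\,e_0(E)$ has positive valuation.

Now $a$ is a $k$-linear combination of sums $\wh{x^E}$ with $x\in\RR(G,Z)$, so $a^3e_0(E)^*=0$. Since $a=ae_0^*$ and $e_0e_0(E)=e_0$, we deduce that $a^3=0$. Thus $a^p=0$, and Lemma \ref{lem:power} gives $a=0$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
The hypothesis says that $\wh{x^G}\in W_1(\KK G)$. Hence $\wh{x^G}e_0\in W_1(\KK G)\cap e_0\KK G$. By Proposition \ref{prop:odd} and Lemma \ref{lem:lift}, this space is spanned by $e_0$. Now apply Lemma \ref{lem:blocks}(b).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor3}}]
We have $O_\pi(G)=\bigcap_{p\notin\pi}O_{p'}(G)$. Apply Theorem \ref{thm1} for $p=2$, and Theorems \ref{thm1} and \ref{thm2} for odd $p$.
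\end{proof}

\section{Factorizations into elements of coprime orders}\label{s:factor}

The following proposition separates the $p$-part of an element from its $p'$-part. Its proof does not use the classification.

\begin{prop}\label{prop:split}
Let $G$ be a finite group and let $p$ be a prime. Suppose that $x\in G$ has a unique factorization as a $p$-element times a $p$-regular element. Then $x_{p'}\in O_{p'}(G)$, and $x_pu$ is either trivial or $p$-singular for every $u\in G_p$.
\end{prop}

\begin{proof}
Put $y=x_p$ and $s=x_{p'}$, so that the unique factorization is $x=ys$. Let $v$ be a $p$-element of $C_G(y)$ such that $sv$ is $p$-regular. Then $vs$ is $p$-regular, $yv^{-1}$ is a $p$-element and $x=(yv^{-1})(vs)$. Hence $v=1$. By Theorem \ref{thm1}, $s\in O_{p'}(C_G(y))$.

For $g\in G$, write $\kappa_g=\wh{g^G}/|g^G|$, so that $\omega_\chi(\kappa_g)=\chi(g)/\chi(1)$. By Lemma \ref{lem:blocks}(c), $\kappa_xe_0=\kappa_ye_0$. If $g$ is conjugate to $x$, then $g_p^{-1}$ is the only $p$-element $u$ for which $ug$ is $p$-regular. Therefore $(\wh{G_p}\kappa_x)^0=\kappa_s$. Put $c=(\wh{G_p}\kappa_y)^0$. Using Lemma \ref{lem:blocks}(a) twice, we obtain
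\begin{equation}\label{eq:c}
ce_0=(\wh{G_p}\kappa_ye_0)^0=(\wh{G_p}\kappa_xe_0)^0=\kappa_se_0.
\end{equation}

The coefficients of $c$ are nonnegative rational numbers, and $c(1)=1$. Applying the trivial character to \eqref{eq:c}, we see that their sum is $1$. Hence $c=1$, which is the assertion about $y$. Now \eqref{eq:c} becomes $\kappa_se_0=e_0$, and so $s\in O_{p'}(G)$ by Lemma \ref{lem:blocks}(b).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm5}}]
Put $N=O_p(G)\times O_{p'}(G)$. Suppose that $x\in N$ and $x=us$ with $u\in G_p$ and $s\in G_{p'}$. Then $uN=s^{-1}N$ is both a $p$-element and $p$-regular, so $u,s\in N$. Thus $u\in O_p(G)$ and $s\in O_{p'}(G)$, and they are determined by $x$.

Conversely, suppose that the factorization is unique. Theorem 7 of \cite{GTT} states that a $p$-element lies in $O_p(G)$ if its product with each $p$-element is trivial or $p$-singular. Together with Proposition \ref{prop:split}, it gives $x_p\in O_p(G)$ and $x_{p'}\in O_{p'}(G)$.
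\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm6}}]
Suppose that $x\in F(G)$ and $x=gh$, where $g$ and $h$ have coprime orders. Then $gF(G)=h^{-1}F(G)$ is trivial. So $g$ and $h$ lie in the nilpotent group $F(G)$, and they commute.

Conversely, suppose that the factors commute in every such factorization of $x$. Then $x$ satisfies the hypothesis of Proposition \ref{prop:split} for every prime $p$, so $x_{p'}\in O_{p'}(G)$ for all $p$. Let $q$ be a prime. For $p\neq q$, the element $x_q$ is a power of $x_{p'}$. Hence
\[x_q\in\bigcap_{p\neq q}O_{p'}(G)=O_q(G).\]
As $x$ is the product of the elements $x_q$, we conclude that $x\in F(G)$.
\end{proof}

\end{document}
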